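# Optimal Range Medians: Tight Bounds for Any Number of Queries, and Constant Query Time in $n^{1+\varepsilon}$ Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Gfeller and Sanders answer $k$ online range median queries on an array of length $n$ in $O(n\log k+k\log n)$ time. They ask whether the second term can be reduced towards $O(k)$ for $k=o(n^2)$. It has since been reduced to $O(k\log n/\log\log n)$, but all known structures with constant query time use nearly quadratic space.

We determine the deterministic complexity of the online problem, up to a constant factor, for every $k$ and every space bound of at least $n$ words. In particular, $k\ge n^{1+\varepsilon}$ queries take $O(k)$ time in total, for any fixed $\varepsilon>0$. The main ingredient is a range selection structure that matches the Jørgensen–Larsen time–space lower bound along its whole curve. With $O(n^{1+\varepsilon})$ space, its query time is $O(1/\varepsilon)$. We also give a rank-sensitive version, and a dynamic version with constant query time and $O(n^\varepsilon)$ update time.

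## 1. Introduction

Let $A[1..n]$ be an array. A *selection query* $(l,r,p)$ asks for the $p$-th smallest element of $A[l..r]$. A *median query* has $p=\lceil (r-l+1)/2\rceil$, and a *prefix selection query* has $l=1$. In the *online* problem, each query must be answered before the next is revealed. The number $k$ of queries is not known in advance, and preprocessing counts towards the running time.

We use a word RAM with $w=\Theta(\log n)$ bits per word and measure space in words. Except in Theorem 4, our algorithms access input values only by comparisons. Ties are broken by position. Logarithms are binary, and $n$ is sufficiently large.

### 1.1 Previous results

We use the following four published results as black boxes.

* **(F1)** Gfeller and Sanders [GS09] answer the first $k\ge2$ online selection queries in $O(n\log k+k\log n)$ time and $O(n)$ space.
* **(F2)** Brodal, Gfeller, Jørgensen and Sanders [BGJS11] give a selection structure with $O(n)$ space, $O(n\log n)$ construction time and $O(\log n/\log\log n)$ query time.
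* **(F3)** Chan and Wilkinson [CW16] give a selection structure with $O(n)$ space and $O(1+\log p/\log\log n)$ query time.
* **(F4)** Jørgensen and Larsen [JL11] prove that a cell-probe structure with $S$ cells of $w$ bits needs $\Omega(\log n/\log(Sw/n))$ probes in the worst case for prefix selection on $n$ distinct integers.

Together, (F1) and (F2) give the best previous online bound,
$$O\big(n\log\min(k,n)+k\log n/\log\log n\big),$$
unless $k$ is nearly quadratic. Har-Peled and Muthukrishnan [HM08] showed that the first term is necessary in the comparison model. For inputs that are small integers, construction can be sped up to $O(n\sqrt{\log n})$ [BGKS15], but this leaves the cost per query unchanged.

The lower bound (F4) was known to be tight for $S=n\log^{O(1)}n$. For constant query time it requires only $n^{1+\Omega(1)}$ space. The known constant-time structures [KMS05, Pet08, PG09] use $n^{2-o(1)}$ space, even for medians. The best of them, by Petersen and Grabowski, uses $O((n\log\log n/\log n)^2)$ words. See [EHMNS19] for an overview.

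### 1.2 New results

For $S\ge n$ define
$$\lambda(S)=\log\frac{S\log n}{n},\qquad \tau(S)=1+\frac{\log n}{\lambda(S)} .$$

**Theorem 1 (online range medians).** *Let $n\le S\le\infty$ be a space budget. For $k\ge2$ put $M=\min(S,\max(n,k))$.*

*(a) A deterministic online algorithm, which does not know $k$, answers the first $k$ selection queries using $O(M)$ space and total time*
$$O\big(n\log\min(k,n)+k\,\tau(M)\big).$$

*(b) Every deterministic comparison-based online algorithm that uses $O(S)$ space needs $\Omega\big(n\log\min(k,n)+k\,\tau(M)\big)$ time in the worst case. This holds even for median queries, and even if $k$ is known.*

With unrestricted space, the bounds compare as follows.

| Number of queries | [GS09] | Best previous | Theorem 1 |
|---|---|---|---|
| $k\le n$ | $O(n\log k)$ | $\Theta(n\log k)$ | $\Theta(n\log k)$ |
| $k=n\,2^{\sqrt{\log n}}$ | $O(k\log n)$ | $O(k\log n/\log\log n)$ | $\Theta(k\sqrt{\log n})$ |
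| $k=n^{1+\varepsilon}$, fixed $0<\varepsilon<1$ | $O(k\log n)$ | $O(k\log n/\log\log n)$ | $\Theta(k)$ |

The last row answers the question in the conclusion of [GS09]. We improve on (F1) and (F2) whenever $M/n$ is superpolylogarithmic. Part (b) shows that no improvement is possible otherwise, so the extra space is necessary.

The upper bound comes from the following static structure.

**Theorem 2 (optimal trade-off).** *For every $S\ge n$ there is a selection structure with $O(S)$ space and worst-case query time $O(\tau(S))$. It can be built deterministically in $O(S+n\log n)$ time. In particular, for $0<\varepsilon\le 1$, space $O(n^{1+\varepsilon})$ gives query time $O(1/\varepsilon)$.*

This matches (F4) for every $S\ge n$. We also prove two extensions.

**Theorem 3 (small ranks).** *For every $S\ge n$ there is a structure with $O(S)$ space that answers a selection query of rank $p$ in $O(1+\log p/\lambda(S))$ time.*

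This matches the lower bound $\Omega(\log\kappa/\log(Sw/n))$ of [JL11] for queries of rank at most $\kappa$.

**Theorem 4 (updates).** *Let the entries of $A$ be integers in $[0,n^{O(1)}]$, and let $2\le B\le n$ be a power of two. There is a deterministic structure that supports selection in $O(\log_B^2 n)$ time and assignments $A[i]:=x$ in $(B\log n)^{O(1)}$ time, both in the worst case. It uses $n(B\log n)^{O(1)}$ space. In particular, for any fixed $\varepsilon>0$, queries can take $O(1)$ time and updates $O(n^\varepsilon)$ time.*

The dynamic structures of [BGJS11, HMN11] take $O((\log n/\log\log n)^2)$ time per operation. Theorem 4 obtains faster queries at the price of slower updates.

### 1.3 The idea

Like [GS09, GPT09], we descend a tree that partitions the values, known as a wavelet tree [GGV03]. With degree $B$ its height is $\log_B n$. The difficulty is to find the correct child quickly.

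Brodal et al. do this by packing the leading bits of $B$ counters into one word. They show that either the child is found or the relevant counts become much smaller. The packing limits $B$ to less than the word size.

We keep this two-way progress argument and replace the packing. For *every run of consecutive children* of a node, we store an approximate selection structure, in the spirit of [BKMT05, EHMNS19]. Its error is proportional to the number of query elements *in that run*. One approximate query and a few exact counts then either identify the child, or identify a shorter run with at most a $1/B$ fraction of the remaining candidates. The number of candidates never increases, so each outcome occurs $O(\log_B n)$ times in the whole query.

### 1.4 Conventions

The most significant bit of an $O(\log n)$-bit integer can be found in constant time with a table of size $O(n)$.

For $n\le x\le y$ we have $\lambda(y)=\lambda(x)+\log(y/x)$ and $\lambda(x)\ge\log\log n\ge1$. Hence
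$$\tau(y)\le\tau(x)\le\Big(1+\frac{\log(y/x)}{\log\log n}\Big)\tau(y).\tag{1}$$
In particular, changing the argument by a polylogarithmic factor changes $\tau$ by at most a constant factor.

Throughout, $B$ is a power of two with $2\le B\le n$. A *window* of a sequence is a contiguous part of it.

## 2. Brackets

Let $Q$ be a set of $c$ values, let $1\le p\le c$, and let $z$ be the $p$-th smallest element of $Q$. A *bracket* for $(Q,p)$ is a pair $x\in Q\cup\{-\infty\}$, $y\in Q\cup\{+\infty\}$ such that

* $x\le z\le y$, and
* at most $c/B$ elements of $Q$ lie strictly between $x$ and $y$.

Let $g(c)$ be the largest power of two that is at most $\max(1,c/(16B))$. Then $g=g(c)$ satisfies
$$g\le c,\qquad g-1\le \frac{c}{16B},\qquad \frac cg<32B.\tag{2}$$
The *$g$-sample* of a set $R$ is the array of its elements of ranks $g,2g,\dots,\lfloor |R|/g\rfloor g$.

**Lemma 5.** *Let $g=g(c)$, and let $R\subseteq Q$ omit $e\le4(g-1)$ elements of $Q$. Given $c$, $p$, $|R|$ and the $g$-sample of $R$, a bracket for $(Q,p)$ can be found in $O(1)$ time.*

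*Proof.* For an integer $t$, let $q_t$ be the element of rank $tg$ in $R$. Put $q_t=-\infty$ if $t\le0$, and $q_t=+\infty$ if $tg>|R|$. Set
$$t^-=\lfloor (p-e)/g\rfloor,\qquad t^+=\lceil p/g\rceil,\qquad x=q_{t^-},\qquad y=q_{t^+}.$$

Since $t^-g\le p-e\le|R|$, we have $x\ne+\infty$. If $x$ is finite, its rank in $Q$ is at most $t^-g+e\le p$. Since $t^+\ge1$, we have $y\neq-\infty$. If $y$ is finite, its rank in $Q$ is at least $t^+g\ge p$. Thus $x\le z\le y$.

An element of $R$ strictly between $x$ and $y$ has rank in $R$ strictly between $t^-g$ and $t^+g$. This also holds when $x$ or $y$ is infinite. There are at most $(t^+-t^-)g\le e+2(g-1)$ such elements. Adding the $e$ omitted elements gives at most
$$2e+2(g-1)\le10(g-1)\le c/B,$$
by (2). ∎

**Lemma 6.** *A sequence of $m\ge1$ distinct values can be preprocessed in $O(mB^2\log(2m))$ time into $O(mB^2)$ words, so that a bracket for any window and any rank can be found in $O(1)$ time.*

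*Proof.* For each power of two $g\le m$, cut the sequence into $\lfloor m/g\rfloor$ consecutive blocks of length $g$ and a shorter remainder. For every run of at most $32B$ consecutive blocks, store the $g$-sample of its elements. Index these samples by $g$, the first block and the number of blocks.

For one $g$ there are $O(mB/g)$ runs, each with $O(B)$ sample elements. Summing over $g$ gives $O(mB^2)$ space.

One bottom-up mergesort produces sorted copies of all blocks for all $g$. For each first block, merge the following blocks into it one at a time and read off the samples. This costs $O(B^2g)$ per first block, hence $O(mB^2)$ per value of $g$.

Given a window $Q$ of length $c$, let $g=g(c)$, and let $R$ be the union of the blocks of length $g$ contained in the window. It omits at most $2(g-1)<c$ elements. By (2), it consists of fewer than $32B$ blocks. So its sample is stored, and its index is found by rounding the endpoints of the window. Apply Lemma 5. ∎

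## 3. The selection structure

**Proposition 7.** *Let $X$ be a sequence of $m\ge 1$ distinct values, and let $h=\max(1,\lceil\log_Bm\rceil)$. There is a structure of $O(mB^4h)$ words, constructible in $O(mB^4h\log(2m))$ time, that answers selection queries on $X$ in $O(h)$ time.*

*Proof.* Sort the values and replace them by their ranks $0,\dots,m-1$, keeping a table to translate back. Write each value with $h$ digits in base $B$, and form the trie of these digit strings.

**What is stored.** For a node $v$, let $X_v$ be the subsequence of $X$ formed by the values below $v$. If $v$ is internal, the *digit* of such a value at $v$ is the index in $\{0,\dots,B-1\}$ of the child that contains it. For $0\le a<b\le B$, the *slab* $X_{v,a,b}$ is the subsequence of $X_v$ formed by the values with digit in $[a,b)$.

At each internal node $v$ store:

1. pointers to its children;
2. for $0\le i\le|X_v|$ and $0\le d\le B$, the number $C_v[i,d]$ of values with digit less than $d$ among the first $i$ entries of $X_v$;
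3. the structure of Lemma 6 for every nonempty slab $X_{v,a,b}$, in a table indexed by $(a,b)$.

On each level the sequences $X_v$ have total length $m$, so the slabs have total length $O(mB^2)$. The space and construction bounds follow from Lemma 6.

**The search.** Fix a query with answer $z$. Let $Q_v$ be the set of values in the query range that lie below $v$. At the current node $v$, let $N(d)$ be the number of elements of $Q_v$ with digit less than $d$. The search keeps a state $(v,a,b,p)$ with the following invariant:

> $z$ is the $p$-th smallest element of $Q_v$, and $N(a)<p\le N(b)$.

The *candidates* are the elements of $Q_v$ with digit in $[a,b)$. There are $c=N(b)-N(a)\ge1$ of them, and $z$ has rank $p-N(a)$ among them. Initially $v$ is the root, $(a,b)=(0,B)$, and $p$ is the query rank.

A *round* first computes a bracket $(x,y)$ for the candidates and the rank $p-N(a)$. Let $\alpha$ be the digit of $x$, or $a$ if $x=-\infty$. Let $\beta$ be the digit of $y$, or $b-1$ if $y=+\infty$. The digit $\delta$ of $z$ then satisfies $a\le\alpha\le\delta\le\beta<b$. There are three cases.

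1. If $p\le N(\alpha+1)$, then $\delta\le\alpha$, so $\delta=\alpha$. *Descend.*
2. Otherwise, if $p>N(\beta)$, then $\delta\ge\beta$, so $\delta=\beta$. *Descend.*
3. Otherwise $N(\alpha+1)<p\le N(\beta)$. *Narrow* by setting $(a,b):=(\alpha+1,\beta)$.

To descend, set $p:=p-N(\delta)$, replace $v$ by its child $\delta$, and set $(a,b):=(0,B)$. Both kinds of step preserve the invariant. On reaching a leaf, return its value, which is $z$.

**Number of rounds.** There are exactly $h$ descents. A descent does not increase $c$, because the new candidates are the old candidates with digit $\delta$.

After a narrowing, every new candidate is an old candidate whose digit is strictly between $\alpha$ and $\beta$. It therefore lies strictly between $x$ and $y$. So a narrowing replaces $c$ by at most $c/B$.

Since $1\le c\le m$ throughout, the whole search has at most $\log_Bm$ narrowings. It therefore has at most $2h$ rounds.

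**Cost of a round.** The set $Q_v$ occupies a window $X_v[i+1..j]$, and we maintain $i$ and $j$. At the root, $(i,j)=(l-1,r)$. Then
$$N(d)=C_v[j,d]-C_v[i,d].$$
The candidates form the window $X_{v,a,b}[i'+1..j']$, where
$$i'=C_v[i,b]-C_v[i,a],\qquad j'=C_v[j,b]-C_v[j,a].$$
So Lemma 6 gives the bracket in constant time. The same formulas with $(a,b)=(\delta,\delta+1)$ give the window in the child. Each round takes $O(1)$ time. ∎

**Remark 8 (counting).** The pointers and the tables $C_v$ alone take $O(mBh)$ words. They give, in $O(h)$ time, the number of values less than $y$ among the first $i$ entries of a permutation of $\{0,\dots,m-1\}$. If $y=m$, the answer is $i$. Otherwise follow the digits of $y$ from the root. At digit $d$, add $C_v[i,d]$ to the total and replace $i$ by $C_v[i,d+1]-C_v[i,d]$.

**Proof of Theorem 2.** Since $\tau(n^2)\le2$, we may assume $S\le n^2$. Put $\rho=S/n$. If $\rho<\log^8n$, then $\tau(S)=\Theta(\log n/\log\log n)$, and we use (F2).

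Otherwise let $B$ be the largest power of two that is at most $\rho^{1/8}$. Then $B\ge 2$, $\log B\ge\frac1{16}\log\rho$ and $\lambda(S)\le\frac98\log\rho$. Hence
$$\log B=\Omega(\lambda(S)),\qquad nB^4\log^3n\le n\rho^{1/2}\rho^{3/8}\le S.\tag{3}$$
Proposition 7 now gives $O(S)$ space and construction time, and query time $O(1+\log_Bn)=O(\tau(S))$. ∎

## 4. The online algorithm

**Proof of Theorem 1(a).** Answer the first $n$ queries with (F1). For $2\le k\le n$ we have $k\log n=O(n\log k)$, so this takes $O(n\log k)$ time and $O(n)$ space.

When query $n+1$ arrives, build the structure of (F2) in $O(n\log n)$ time. Let $t_j=2^jn\lceil\log n\rceil$ for $j\ge0$. When query $t_j$ arrives, discard the current structure and build that of Theorem 2 with space parameter $\min(S,t_j)$. Stop rebuilding once this parameter is at least $\min(S,n^2)$.

The space used during the first $k$ queries is $O(M)$. Rebuild $j$ costs $O(t_j+n\log n)=O(t_j)$, so the rebuilds up to query $k$ cost $O(k)$ in total.

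By (1), query number $t>n$ takes $O(\tau(\min(S,t)))$ time. If $k/2^{d+1}<t\le k/2^d$, then (1) also gives $\tau(\min(S,t))\le(d+2)\tau(M)$. These queries therefore cost
$$O\Big(\sum_{d\ge0}\frac{k}{2^d}(d+2)\,\tau(M)\Big)=O(k\,\tau(M))$$
in total. ∎

## 5. The matching lower bound

The first term of Theorem 1(b) is the bound of [HM08]; we include a short proof. For the second term, we turn (F4), a bound on one query to a static structure, into a bound on total online time.

**Proof of Theorem 1(b).** Let $T$ be the algorithm's worst-case time for $k$ median queries.

**Simulating prefix selection.** We use a padding argument of the kind used in [HM08, JL11]. Let $X$ be an array of $m=\lfloor n/4\rfloor$ distinct values. Let $A$ consist of the following parts, in this order:

* $2m$ values larger than all of $X$;
* $m$ values smaller than all of $X$;
* the array $X$;
* $n-4m$ further large values.

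For $1\le p\le r\le m$, we have $0\le m+2p-r\le2m$. Consider the interval formed by the last $m+2p-r$ entries of the first part, all $m$ small values, and $X[1..r]$. It has length $2m+2p$, so its median has rank $m+p$. That median is the $p$-th smallest element of $X[1..r]$.

**The first term.** Put $q=\min(k,m)$, and ask for the elements of ranks $\lceil jm/q\rceil$ in $X$, for $j=1,\dots,q$. Consider the partial order on $X$ established by the algorithm's comparisons. Each reported element has the same rank in all linear extensions, so it is comparable to every other element. This requires at least $m-1$ comparisons.

It also means that each leaf of the comparison tree determines a partition of $X$ into $q$ groups of consecutive ranks, each of size at most $2m/q$. At most $(2m/q)^m$ orderings of $X$ agree with one such partition. Since $m!\ge(m/3)^m$, the tree has depth at least $m\log(q/6)$. Together the two bounds give $T=\Omega(n\log\min(k,n))$.

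**The second term.** For $k\le n$ we have $k\tau(M)=O(n\log k)$, so assume $k>n$. Clearly $T\ge k$. We may also assume $T<k\log n$, since $\tau(M)=O(\log n)$.

Fix an integer array $X$, and hence $A$. We claim that after some sequence of fewer than $k$ queries, possibly empty, the algorithm is in a configuration from which *every* next query takes at most $T/k$ steps. Otherwise we could choose $k$ queries in succession, each taking more than $T/k$ steps, which contradicts the definition of $T$.

Freeze this configuration. Including the input and the registers, it occupies
$$O(\min(S,n+T))=O(M\log n)$$
cells. Store their addresses and contents in a static dictionary with linear space and constant worst-case lookup time [FKS84].

This dictionary is a static cell-probe structure for prefix selection on $X$. To answer a query, simulate the algorithm on the corresponding median query, starting from the frozen configuration. Keep the simulated writes in the query's private memory, which is free in the cell-probe model, and discard them afterwards. The simulation uses $O(T/k)$ probes.

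By (F4),
$$\frac Tk=\Omega\left(\frac{\log n}{\log\big((M/n)\log^2n\big)}\right)=\Omega\left(\frac{\log n}{\lambda(M)}\right).$$
With $T\ge k$, this gives $T=\Omega(k\,\tau(M))$. ∎

For $k>n$, the bound $\Omega(k\,\tau(M))$ does not use the restriction to comparisons. It holds for every deterministic online word-RAM algorithm on integer inputs.

## 6. Queries of small rank

We reduce a query of rank $p$ to a query on a sequence of length $O(p)$. Using shallow cuttings for this purpose is due to [JL11, CW16]. We can afford polylogarithmic space overhead, which allows a short direct construction.

**Lemma 9.** *Let $m\ge2$, and let $P\subseteq\{0,\dots,m-1\}^2$ have at most one point in each row and column. For $0\le x,y\le m$, let $D(x,y)$ be the number of points of $P$ in $[0,x)\times[0,y)$. For every integer $K\ge1$ there is a structure of $O(mB\log m)$ words that computes $D(x,y)$ in $O(1+\log_BK)$ time, provided that $D(x,y)\le K$.*

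*Proof.* Define a lattice path $z_0=(0,m),z_1,\dots,z_{2m}=(m,0)$. From $(x,y)$, step right if $x<m$ and $D(x+1,y)\le K$. Otherwise step down. The path never goes below height $0$, since $D(x,0)=0$. Every vertex of the path has $D\le K$.

Every $(x,y)$ with $D(x,y)\le K$ is dominated coordinatewise by a vertex of the path. If not, the path steps down from $(x',y)$ for some $x'<x$. Then $K<D(x'+1,y)\le D(x,y)$, a contradiction.

Let $Z_s$ be the set of points counted by $D(z_s)$. Divide the indices $0,\dots,2m$ into consecutive groups of $K$; the last group may be smaller. The *cell* of $s$ is the union of the sets $Z_{s'}$ over the group of $s$. Each step of the path adds at most one point, so a cell has at most $\min(2K,m)$ points. There are at most $2m/K+1$ cells, so their total size is $O(m)$. Reduce each cell to rank space and store the counting structure of Remark 8 for it.

If $z_s$ dominates $(x,y)$, then the cell of $s$ contains every point counted by $D(x,y)$. It remains to find such an $s$ in constant time, together with the ranks of $x$ and $y$ in its cell.

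Tabulate the first index $f(x)$ whose vertex has first coordinate at least $x$. Also tabulate the last index $f'(y)$ whose vertex has second coordinate at least $y$. The suitable indices form the nonempty interval $[f(x),f'(y)]$.

If $f(x)=f'(y)$, take $s$ to be this index. Otherwise let $\ell$ be the highest bit position in which the two numbers differ, and take
$$s=\big(\lfloor f(x)/2^\ell\rfloor+1\big)2^\ell=\lfloor f'(y)/2^\ell\rfloor\,2^\ell .$$
This index lies in the interval. It is determined by $(x,\ell)$ alone, and also by $(y,\ell)$ alone. Treat the case of equality as one extra value of $\ell$. We can therefore tabulate the rank of $x$ in the cell for every pair $(x,\ell)$ that can occur, and likewise for $y$. These tables take $O(m\log m)$ words.

One counting query in a cell of at most $2K$ points now gives $D(x,y)$. ∎

**Proof of Theorem 3.** Again assume $S\le n^2$. If $S/n<\log^8n$, use (F3). Otherwise choose $B$ as in (3), and pad the array with large values so that its length is a power of two.

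**What is stored.** Consider a dyadic interval $I$ of $m\ge2$ positions, with left half $I^-$ and right half $I^+$. Replace its values by their ranks $0,\dots,m-1$ within $I$.

For $l\in I^-$, let $D^-(l,y)$ count the values less than $y$ from position $l$ to the end of $I^-$. For $r\in I^+$, let $D^+(r,y)$ count the values less than $y$ from the start of $I^+$ to position $r$.

For every such $I$ and every power of two $\kappa\le m$, store:

1. the structures of Lemma 9 for $D^-$ and $D^+$ with $K=2\kappa$, measuring positions outwards from the middle of $I$;
2. for each $l\in I^-$, the largest multiple $\theta(l)\le m$ of $\kappa$ with $D^-(l,\theta(l))\le2\kappa$, and the analogous number $\theta(r)$ for each $r\in I^+$;
3. for each $y\in\{\kappa,2\kappa,\dots,m\}$, the structure of Proposition 7 on the sequence $W_y$ defined next.

The *left part* of $W_y$ consists of the last $2\kappa$ entries of $I^-$ that are less than $y$. Its *right part* consists of the first $2\kappa$ entries of $I^+$ that are less than $y$. If a half has fewer such entries, take all of them. We record where the two parts meet.

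For fixed $I$ and $\kappa$, the sequences $W_y$ have total length at most $4m$. So the three items take $O(mB^4\log n)$ words. Summing over $I$ and $\kappa$ gives $O(nB^4\log^3n)=O(S)$, by (3).

**The query.** A query with $l=r$ is trivial. Otherwise one most-significant-bit computation finds the dyadic interval $I$ with $l\in I^-$ and $r\in I^+$. Let $\kappa$ be the least power of two with $\kappa\ge p$; then $\kappa\le m$. Put
$$y=\min(\theta(l),\theta(r)),\qquad u^-=D^-(l,y),\qquad u^+=D^+(r,y).$$
Both counts are at most $2\kappa$, so Lemma 9 computes them.

We claim that $u^-+u^+\ge p$. If $y=m$, this sum is $r-l+1$. Otherwise suppose, by symmetry, that $y=\theta(r)<m$. Then $D^+(r,y+\kappa)>2\kappa$. Only $\kappa$ values lie in $[y,y+\kappa)$, so $u^+>\kappa\ge p$.

Hence the answer is the $p$-th smallest among the entries of the query range that are less than $y$. These entries form a window of $W_y$: the last $u^-$ entries of its left part, followed by the first $u^+$ entries of its right part. We finish with one selection query on that window.

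Since $|W_y|\le4\kappa<8p$, the total time is $O(1+\log_Bp)=O(1+\log p/\lambda(S))$. ∎

## 7. Updates

**Proof of Theorem 4.** Give position $i$ the key $nA[i]+i-1$. The keys are distinct and have $h=O(\log_Bn)$ digits in base $B$. Maintain the trie of the keys, and define slabs as in Section 3. An assignment deletes one key and inserts one, and each key belongs to $O(B^2h)$ slabs.

The search of Section 3 has $h$ descents and at most $\log_B n$ narrowings. It suffices to provide the counts $N(d)$ and the brackets in $O(h)$ time each.

**Dictionaries.** We store dynamic sets of $O(\log n)$-bit integers in $B$-ary tries. Each trie node records the size, minimum and maximum of its set. It records the same three quantities for every prefix and every suffix of its list of children. This supports lookup, rank, predecessor and successor in $O(h)$ time. An update recomputes one path in $O(Bh)$ time, and the space is $O(Bh)$ per element.

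**Counts.** For each slab, keep the set $P$ of its array positions in a dictionary. For $d\ge1$, the count $N(d)$ is the number of positions in $[l,r]$ that belong to the slab $(v,0,d)$. It takes two rank queries.

By following the digits of a number $y$, we can also count the keys less than $y$ in any interval of positions, in $O(h^2)$ time. A slab consists of all keys in some interval of values. So binary search on $y$ selects the key of any given rank, within any slab and interval of positions, in $\log^{O(1)}n$ time. Call this *slow selection*. It uses only the position dictionaries, which we update first.

**Blocks.** For each slab and each power of two $g\le n$, partition $P$ into blocks of consecutive elements with sizes in $[g,2g-1]$. If $0<|P|<g$, use a single block.

An inserted position joins the block of its predecessor, or the first block if it has no predecessor. If $P$ was empty, it forms a new block. After a deletion, an empty block is discarded, and an undersized block is merged with a neighbour if there is one. A block whose size becomes at least $2g$ is halved; its middle is found by binary search with rank queries. These rules restore the size bounds and change only $O(1)$ consecutive blocks.

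Keep the first positions of the blocks in one dictionary and their last positions in another. For each run of at most $32B$ consecutive blocks, store its size and the $g$-sample of its keys. Keep pointers to these records in a dictionary indexed by the run's first and last position. Each record has $O(B)$ entries.

For one slab and one $g$, an update creates, deletes or changes $O(B^2)$ runs. Enumerate them by predecessor and successor queries, and recompute their samples by slow selection. Summed over all affected slabs and all $g$, this takes $(B\log n)^{O(1)}$ time. The total space is $n(B\log n)^{O(1)}$.

**Brackets.** Suppose the current slab has $c$ candidates in $[l,r]$, and let $g=g(c)$. Since $g\le c\le|P|$, all blocks for this $g$ have sizes in $[g,2g-1]$.

At most two blocks lie partly inside $[l,r]$. So the blocks that lie wholly inside omit at most $2(2g-2)=4(g-1)<c$ candidates. By (2), they form a nonempty run of fewer than $32B$ blocks. One successor query, one predecessor query and one lookup find its record in $O(h)$ time. Lemma 5 then gives the bracket.

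A query therefore takes $O(h^2)$ time. For the last claim of the theorem, take $B=\Theta(n^\gamma)$ with a sufficiently small constant $\gamma>0$. ∎
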